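\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The essential spectral radius on $\UU^{t,s}_1$]{A short proof of the essential spectral radius bound on Baladi's anisotropic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baladi bounded the essential spectral radius of the transfer operator $\LL_g\varphi=(g\cdot\varphi)\circ T^{-1}$ of a $C^r$ Anosov diffeomorphism, acting on her space $\UU^{t,s}_1$, by a variational expression. Her theorem assumes that the stable dimension is one and that $t-(r-1)<s<-t<0$. We give a short proof which applies in every stable dimension and for all $-(r-1)<s<-t<0$. The function $\varphi$ is cut at a single frequency, and the two pieces are estimated by a change of variables along leaves and by Taylor's formula in one variable. No conical decomposition of Fourier space, integration by parts, or distortion bound is needed.
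\end{abstract}

\maketitle

\section{Introduction}

This note gives a short, self-contained proof of the main theorem of Baladi's paper \cite{B1}, and removes two restrictions from its statement.

Throughout, $T$ is a $C^r$ Anosov diffeomorphism, $r>1$, of a compact connected Riemannian manifold $M$ of dimension $d$. Its stable and unstable bundles $E^s$, $E^u$ have dimensions $d_s,d_u\ge1$. A weight $g\in C^{r-1}(M,\mathbb C)$ defines the transfer operator
\[
\LL_g\varphi=(g\cdot\varphi)\circ T^{-1}.
\]
Following Blank, Keller, and Liverani \cite{BKL}, one studies $\LL_g$ on spaces of anisotropic distributions, and the first task is to bound its essential spectral radius $\rho_{ess}$. For $s<-t<0$, put
\begin{align}\label{Q}
Q^{t,s}=\exp\sup_{\mu}\Bigl\{h_\mu(T)&+\int\log|g\det(DT|_{E^s})|\D\mu\\
\nonumber&+\max\bigl\{t\chi_\mu(DT^{-1}|_{E^u}),\,|t+s|\chi_\mu(DT|_{E^s})\bigr\}\Bigr\},
\end{align}
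where $\mu$ runs over the ergodic invariant probability measures, $h_\mu$ is the entropy, and $\chi_\mu$ is the top Lyapunov exponent.

Theorem 4.1 of \cite{B1}, as corrected in \cite{B2}, states that $\rho_{ess}\le Q^{t,s}$ on the space $\UU^{t,s}_1$ if $d_s=1$ and $t-(r-1)<s<-t<0$. We prove this bound, on the same space, for all $d_s$ and all $-(r-1)<s<-t<0$ (Theorem~\ref{main}). The wider range was announced in \cite[Lemma 4.2]{B1} and given up in \cite{B2}. The case $d_s>1$ was only sketched in \cite[Remark 4.5]{B1}.

The norm of $\UU^{t,s}_1$ involves two frequencies: a frequency $2^n$ in $\R^d$ and a frequency $\lambda$ along a stable leaf. Suppose that an iterate of $T^{-1}$ expands leaves by at least $\Lambda_s$ and contracts $E^u$ by at least $\Lambda_u$. To estimate the $(n,\lambda)$ component of the image of $\varphi$, we cut $\varphi$ at one frequency $L$.
\begin{itemize}
\item If $\lambda\gtrsim2^n$, we take $L\approx\lambda/\Lambda_s$. A change of variables along the leaf bounds both pieces, and gains the factor $\Lambda_s^{t+s}$. Only the weakest expansion enters, so $d_s$ plays no role.
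\item If $\lambda\ll2^n$, we take $L$ to be a small multiple of $2^n\Lambda_u$. The same change of variables bounds the high frequency piece, and gains $\Lambda_u^{-t}$. The low frequency piece is negligible, by Taylor's formula.
\end{itemize}
We may discard any bounded range of $\lambda$, since this only replaces the norm by an equivalent one. This makes distortion estimates unnecessary.

Section~\ref{tour} describes earlier work and the ideas taken from it. Section~\ref{space} recalls the space and introduces the equivalent norms. Section~\ref{bound} contains the theorem and its proof. Appendix~\ref{app} checks some elementary properties of the norms. Apart from textbook facts, we quote only Nussbaum's formula and the subadditive variational principle. Both are stated where they are used.

\section{A short tour of earlier work}\label{tour}

\subsection{The original proof}
Baladi and Tsujii \cite{BT2} obtained the bound \eqref{Q} on a different space, and identified it with an exponent of Kitaev \cite{Ki}. The only proof for $\UU^{t,s}_1$ that we know of is that of \cite{B1,B2}. It splits Fourier space into dyadic pieces of cones, and separates the resulting matrix of operators into a bounded part and a compact part. It then performs a second such separation on each leaf, and couples the two. This requires three families of oscillatory kernels, each treated by regularised integration by parts, as well as a Besov estimate on leaves with control of distortion. For the passage to \eqref{Q} it refers to the book \cite{B4}.

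That proof also gives a decomposition of the local operators, for general $p$, which is meant for the study of dynamical determinants. We do not recover this decomposition, and the theorem does not need it.

\subsection{Borrowed ideas}
Transporting test functions along contracted leaves comes from \cite{BKL,GL}, and our two cases resemble the strong stable and strong unstable estimates of Demers and Liverani \cite{DL}. The leafwise Young inequality is from \cite{BT2,B1}. The principle behind Sublemma~\ref{across}, that frequencies not linked by the derivative of the map interact weakly, is that of \cite{BT1}. We prove it by expanding in a scale parameter, as is customary in pseudodifferential calculus, and by a Peetre-type bound for band-limited functions. Choosing an equivalent norm for each iterate is the zoom of Baladi and Gou\"ezel \cite{BG}. The use of Nussbaum's formula follows Hennion \cite{He}. Subadditive pressure is used for similar purposes in \cite{BT2,BC}.

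\section{The space $\UU^{t,s}_1$}\label{space}

Write $\sigma=|s|$, and fix a noninteger $q$ such that
\[
0<t<\sigma<q<r-1.
\]
Since $Q^{t,s}$ does not depend on the metric, we use an adapted one, so that $\|DT|_{E^s}\|\le1$ and $\|DT^{-1}|_{E^u}\|\le1$.

\subsection{Paley--Littlewood definition}
Fix finitely many $C^\infty$ charts $\kappa_\omega:U_\omega\to V_\omega$ covering $M$, with $U_\omega\subset\R^d=\R^{d_s}\times\R^{d_u}$, and a subordinate $C^\infty$ partition of unity $\theta_\omega$. Shrinking $V_\omega$ around $\supp\theta_\omega$, we may assume that the $\kappa_\omega^{\pm1}$ have bounded derivatives. Let $\pi:\R^d\to\R^{d_s}$ be the projection. Each chart carries a nonempty family $\FF_\omega$ of \emph{leaves}, with the following properties.
\begin{enumerate}
\item[(F1)] Each leaf $\Gamma$ is a graph $\iota_\Gamma(x)=(x,\gamma(x))$ over $\R^{d_s}$, with $\|D\gamma\|_{C^{r-1}}$ uniformly bounded. Translates of leaves are leaves.
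\item[(F2)] In $U_\omega$, the angle between the leaves and $E^u$ is bounded away from zero.
\item[(F3)] The map $\kappa_\omega^{-1}\circ T^{-1}\circ\kappa_{\omega'}$, where it is defined, sends each leaf of $\FF_{\omega'}$ into a leaf of $\FF_\omega$.
\end{enumerate}

\begin{remark}[The leaves of \cite{B1}]
The setting of \cite{B1} is a special case. Property (F1) comes from Definition 3.1 there (the leaves are entire graphs, see \cite{B2,B3}), and (F3) is the property for which the constant $C_\FF$ is chosen just after that definition. For (F2), recall that \cite{B1} uses closed cones with $\mathbf C_+\cap\mathbf C_-=\{0\}$. A unit vector tangent to a leaf is normal to a $d_u$-dimensional subspace of $\mathbf C_+$. A unit vector of $E^u$ is normal to a $d_s$-dimensional subspace of $\mathbf C_-$. These two conditions define compact sets of unit vectors. The sets are disjoint, because two such subspaces span $\R^d$.
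\end{remark}

Fix a $C^\infty$ function $\chi:\R_+\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The Fourier multiplier $\chi(\|\xi\|/\lambda)$ is denoted by $S_\lambda$ on $\R^d$ and by $P_\lambda$ on $\R^{d_s}$. Put $\Delta_0=S_1$ and $\Delta_n=S_{2^n}-S_{2^{n-1}}$ for $n\ge1$, and define $\Delta^{(d_s)}_\ell$ from $P_\lambda$ in the same way. Write $u_\Gamma=u\circ\iota_\Gamma$.

\begin{definition}[The space $\UU^{t,s}_1$, after \cite{B1}]
For one of the families $\FF=\FF_\omega$ and a compactly supported function $\varphi$ on $\R^d$, set
\begin{equation}\label{norm}
\|\varphi\|_{\UU(\FF)}=\sup_{\Gamma\in\FF}\ \sup_{n,\ell\ge0}2^{nt+\ell s}\,\|\Delta^{(d_s)}_\ell(\Delta_n\varphi)_\Gamma\|_{L_1(\R^{d_s})}.
\end{equation}
For $\varphi$ on $M$, write $\varphi_\omega=(\theta_\omega\varphi)\circ\kappa_\omega$. Then $\UU^{t,s}_1$ is the completion of $C^\infty(M)$ for the norm $\max_\omega\|\varphi_\omega\|_{\UU(\FF_\omega)}$.
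\end{definition}

In \cite{B1} the $L_1$ norm is taken for the Riemannian volume of $\Gamma$. By (F1) this gives an equivalent norm.

\subsection{Equivalent norms}
From now on, $C$ denotes constants depending only on $T$, the charts, the leaves, $\chi$, $t$, $s$, and $q$. Further dependence is shown by subscripts. For bounded continuous $u$ on $\R^d$, define
\[
\|u\|_\FF=\sup_{\Gamma\in\FF}\|u_\Gamma\|_{L_1},\qquad
|u|_\lambda=\sup_{\Gamma\in\FF}\|P_\lambda u_\Gamma\|_{L_1},\qquad
[u]_\nu=\sup_{\lambda\ge\nu}(\nu/\lambda)^\sigma|u|_\lambda .
\]
Then $|u|_\lambda\le[u]_\lambda\le C\|u\|_\FF$. Each of these seminorms $N$ is translation invariant by (F1), so Minkowski's inequality gives
\begin{equation}\label{young}
N(k*u)\le\|k\|_{L_1(\R^d)}\,N(u).
\end{equation}
For $a\ge1$, put
\[
\|\varphi\|_a=\sup_{n\ge0}\ \sup_{\lambda\ge a}2^{nt}\lambda^{-\sigma}|\Delta_n\varphi|_\lambda .
\]
We call $L$ \emph{dyadic} if $L\in\{1,2,4,\dots\}$.

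\begin{lemma}[Cutting at one frequency]\label{cut}
Each norm $\|\cdot\|_a$ is equivalent to \eqref{norm}. If $\varphi\in C^q$ is supported in a compact set $K$, then $\|\varphi\|_a\le C_K\|\varphi\|_{C^q}$ and, for all dyadic $L$ and all $\nu\ge a$,
\begin{align}
\label{high}[\varphi-S_L\varphi]_\nu&\le C\nu^\sigma L^{-t}\|\varphi\|_a,\\
\label{low}\|S_L\varphi\|_\FF&\le C(L^{\sigma-t}+a^\sigma)\|\varphi\|_a,\\
\label{C1}\|S_L\varphi\|_{C^1(\R^d)}&\le C_{L,a}\|\varphi\|_a .
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app}. Functions of class $C^{r-1}$ are $C^q$ limits of smooth ones. So $\UU^{t,s}_1$ is also the completion of $C^{r-1}(M)$, a space which $\LL_g$ preserves.

\section{Bounding the essential spectral radius}\label{bound}

\begin{theorem}[Essential spectral radius on $\UU^{t,s}_1$]\label{main}
Let $d_s\ge1$ and $-(r-1)<s<-t<0$. Then $\LL_g$ extends to a bounded operator on $\UU^{t,s}_1$, and $\rho_{ess}(\LL_g)\le Q^{t,s}$.
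\end{theorem}

\subsection{The local Lasota--Yorke lemma}
Let $\FF$ and $\FF'$ be two of the families $\FF_\omega$. Let $F:O\to F(O)$ be a $C^r$ diffeomorphism between open subsets of $\R^d$, and let $f\in C^{r-1}$ have compact support in $O$. Set
\[
\MM u=f\cdot(u\circ F).
\]
Seminorms of expressions containing $\MM$ refer to $\FF'$, and the others refer to $\FF$. Fix $C_0\ge1$. The constants $C$ may depend on $C_0$, which in the application is itself a constant of type $C$.

\begin{definition}[Type of a local operator]\label{type}
Let $A>0$ and $\Lambda_s,\Lambda_u\ge1$. We say that $\MM$ has \emph{type} $(A,\Lambda_s,\Lambda_u)$ if, for each $\Gamma\in\FF'$, the set $F(\Gamma\cap O)$ lies in a leaf $\Gamma^*\in\FF$, and if at each $z\in\Gamma\cap O$
\begin{align}
\label{H1}|f(z)|&\le A\,|\det(DF_z|_{T_z\Gamma})|,\\
\label{H2}\Lambda_s\|v\|&\le C_0\|DF_zv\|&&\text{for }v\in T_z\Gamma,\\
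\label{H3}\|\zeta\|&\le C_0\bigl(\|D\iota_\Gamma^{tr}\zeta\|+\Lambda_u^{-1}\|\xi\|\bigr)&&\text{for }\xi\in\R^d,\ \zeta=DF_z^{tr}\xi .
\end{align}
Here $D\iota_\Gamma$ is evaluated at $\pi(z)$, and $tr$ denotes transposition.
\end{definition}

\begin{lemma}[Local Lasota--Yorke bound]\label{LY}
Let $\MM$ have type $(A,\Lambda_s,\Lambda_u)$, and put $\beta=\max\{\Lambda_u^{-t},\Lambda_s^{t-\sigma}\}$. For every large enough $a$ there is a dyadic $L$ such that, for all compactly supported $\varphi\in C^{r-1}$,
\[
\|\MM\varphi\|_a\le CA\beta\,\|\varphi\|_a+C_{\MM,a}\sup_{F(\supp f)}|S_L\varphi| .
\]
\end{lemma}

The important point is that $C$ depends neither on $\MM$ nor on $a$.

\subsection{Two sublemmas, and the proof of the theorem}
Lemma~\ref{LY} rests on two estimates for an operator $\MM$ of type $(A,\Lambda_s,\Lambda_u)$. Put $c=1/(10C_0)$.

\begin{sublemma}[Along the leaves]\label{along}
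There is $a_0=a_0(\MM)\ge1$ such that, for all bounded continuous $u$ with $\|u\|_\FF<\infty$,
\[
|\MM u|_\lambda\le CA\,[u]_\nu\qquad\text{if }\nu\ge a_0\text{ and }\lambda\le\Lambda_s\nu .
\]
\end{sublemma}

\begin{sublemma}[Across the leaves]\label{across}
Let $n\ge1$, and let $u$ be a Schwartz function whose Fourier transform is supported in $\{\|\xi\|\le2c\Lambda_u2^n\}$. Then
\[
|\Delta_n\MM u|_\lambda\le C_\MM\,2^{-nq}\,\|u\|_\FF\qquad\text{if }\lambda\le c2^{n-1}.
\]
\end{sublemma}

The lemma and the sublemmas are proved in \S\ref{proofs}. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
For $m\ge1$, put $g^{(m)}=\prod_{j=0}^{m-1}g\circ T^j$ and
\begin{gather*}
\beta_m(x)=\max\bigl\{\|(DT^m_x|_{E^u})^{-1}\|^t,\ \|DT^m_x|_{E^s}\|^{\sigma-t}\bigr\}\in[2^{-Cm},1],\\
W_m=|g^{(m)}|\cdot|\det(DT^m|_{E^s})|\cdot\beta_m .
\end{gather*}
Let $d_m(x,y)=\max_{0\le j<m}d(T^jx,T^jy)$. Let $Z_m(\varepsilon)$ be the supremum of $\sum_{x\in E}W_m(x)$ over sets $E$ whose points are at mutual $d_m$-distance greater than $\varepsilon$. Fix $\varepsilon>0$ such that every ball of radius $2\varepsilon$ in $M$ lies in some $V_\omega$. We shall show that $\LL_g$ is bounded and that
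\begin{equation}\label{goal}
\rho_{ess}(\LL_g)^m\le Cm\,Z_m(\varepsilon)\qquad\text{for all }m\ge1 .
\end{equation}

\emph{Step 1: a cover.} Fix $m$ and $\delta>0$. Choose $x_1,x_2,\dots$ successively, with $x_i$ maximising $W_m$ on $M\setminus\bigcup_{j<i}B_j$, where $B_j$ is the open $d_m$-ball of radius $2\varepsilon$ around $x_j$. The process stops by compactness, and $\sum_iW_m(x_i)\le Z_m(\varepsilon)$. The open sets
\[
G_{i,\ell}=\{x\in B_i:\ W_m(x)<W_m(x_i)+\delta,\ \tfrac12<2^\ell\beta_m(x)<2\},\qquad0\le\ell\le Cm,
\]
cover $M$: given $x$, take the first $i$ with $x\in B_i$. Let $\phi_{i,\ell}$ be any subordinate smooth partition of unity. Let $\tilde\theta_\omega:M\to[0,1]$ be smooth, compactly supported in $V_\omega$, and equal to $1$ on $\supp\theta_\omega$. Then
\begin{equation}\label{sum}
(\LL_g^m\varphi)_{\omega'}=\sum_{\omega,i,\ell}\MM_{\omega',\omega,i,\ell}\,\varphi_\omega ,
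\end{equation}
where $\MM_{\omega',\omega,i,\ell}$ is the local operator given by
\begin{gather*}
O=\kappa_{\omega'}^{-1}\bigl(V_{\omega'}\cap T^m(G_{i,\ell}\cap V_\omega)\bigr),\qquad F=\kappa_\omega^{-1}\circ T^{-m}\circ\kappa_{\omega'},\\
f=\bigl(\theta_{\omega'}\cdot(\phi_{i,\ell}\,\tilde\theta_\omega\,g^{(m)})\circ T^{-m}\bigr)\circ\kappa_{\omega'} .
\end{gather*}

\emph{Step 2: the type.} We claim that this operator has type
\[
A=C2^\ell(W_m(x_i)+\delta),\qquad\Lambda_s=2^{\ell/(\sigma-t)},\qquad\Lambda_u=2^{\ell/t},
\]
with $C_0\le C$. In particular $A\beta=C(W_m(x_i)+\delta)$.

Each $T^j(B_i)$ with $0\le j<m$ lies in a chart. So $m$ applications of (F3) show that $F(\Gamma\cap O)$ lies in a leaf $\Gamma^*$. Let $z\in\Gamma\cap O$ and $x=T^{-m}\kappa_{\omega'}(z)\in G_{i,\ell}$. By (F2), the projection on $E^s$ along $E^u$ gives isomorphisms $T_z\Gamma\to E^s(T^mx)$ and $T_{F(z)}\Gamma^*\to E^s(x)$. These maps and their inverses have norm at most $C$, and they conjugate $DF_z|_{T_z\Gamma}$ to $(DT^m_x|_{E^s})^{-1}$. With the definition of $G_{i,\ell}$, this gives \eqref{H1} and \eqref{H2}.

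For \eqref{H3}, use (F2) to write a unit vector as $v=D\iota_\Gamma w+v_u$, with $v_u\in E^u$ and $\|w\|,\|v_u\|\le C$. Then $\zeta\cdot v=(D\iota_\Gamma^{tr}\zeta)\cdot w+\xi\cdot DF_zv_u$, and $\|DF_zv_u\|\le C/\Lambda_u$. This proves the claim.

\emph{Step 3: Nussbaum's formula.} Take $a$ so large that Lemma~\ref{LY} applies to the finitely many operators in \eqref{sum}. Give $\UU^{t,s}_1$ the equivalent norm $\|\varphi\|=\max_\omega\|\varphi_\omega\|_a$. For $\varphi\in C^{r-1}(M)$ we obtain
\[
\|\LL_g^m\varphi\|\le R\|\varphi\|+N(\varphi),\qquad R=Cm\sum_i(W_m(x_i)+\delta),
\]
where $N(\varphi)$ is a finite linear combination of suprema of functions $|S_L\varphi_\omega|$ over compact sets. By \eqref{C1}, $\LL_g^m$ extends boundedly. The case $m=1$ is the first assertion of the theorem. By \eqref{C1} and Arzel\`a--Ascoli, the set $\{\varphi\in C^{r-1}:\|\varphi\|\le1\}$ is a finite union of sets of $N$-diameter at most $R$. Their images under $\LL_g^m$ have diameter at most $3R$.

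Nussbaum's formula \cite{Nu} states that $\rho_{ess}(\LL)=\lim_jR_j^{1/j}$ for a bounded operator $\LL$ on a Banach space. Here $R_j$ is the infimum of the radii for which finitely many balls cover the image of the unit ball under $\LL^j$. The sequence $R_j$ is submultiplicative, so $\rho_{ess}(\LL_g)^m\le R_m\le3R$. The left-hand side does not depend on the choice of equivalent norm, so we may let $\delta\to0$. This gives \eqref{goal}.

\emph{Step 4: the variational principle.} The functions $W_m$ are continuous and nonnegative, and $W_{m+n}\le W_m\cdot(W_n\circ T^m)$. For such a sequence, the theorem of Cao, Feng, and Huang \cite[Theorem 1.1]{CFH} states that
\[
\sup_{\varepsilon>0}\limsup_{m\to\infty}\frac1m\log Z_m(\varepsilon)=\sup_\mu\Bigl\{h_\mu(T)+\lim_{m\to\infty}\frac1m\int\log W_m\D\mu\Bigr\},
\]
where $\mu$ runs over the invariant probability measures and the value $-\infty$ is allowed. By the ergodic decomposition, we may restrict to ergodic $\mu$. For ergodic $\mu$, Kingman's theorem and bounded convergence show that $\frac1m\int\log\beta_m\D\mu$ tends to the maximum appearing in \eqref{Q}. So the right-hand side is $\log Q^{t,s}$, and \eqref{goal} finishes the proof.
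\end{proof}

\begin{remark}[Eventual invariance]
Property (F3) is used only to find $\Gamma^*$ in Step 2. If such a leaf is known to exist only for large $m$, the same proof shows that $\LL_g^m$ is bounded, with $\rho_{ess}(\LL_g^m)\le(Q^{t,s})^m$, for all large $m$.
\end{remark}

\subsection{Proving the lemma and the sublemmas}\label{proofs}

\begin{proof}[Proof of Lemma~\ref{LY}]
Let $a\ge a_0$ and $\|\varphi\|_a=1$. We must bound
\[
X=2^{nt}\lambda^{-\sigma}|\Delta_n\MM\varphi|_\lambda\qquad\text{for }n\ge0,\ \lambda\ge a .
\]
Write $\varphi=(\varphi-S_L\varphi)+S_L\varphi$, and apply \eqref{young}, Sublemma~\ref{along}, and \eqref{high} to the first term. For all dyadic $L$ and all $\nu\ge\max\{a,\lambda/\Lambda_s\}$, we get
\begin{equation}\label{split}
X\le CA\,(\nu/\lambda)^\sigma(2^n/L)^t+2^{nt}\lambda^{-\sigma}|\Delta_n\MM S_L\varphi|_\lambda .
\end{equation}
Let $n_0$ be large, depending on $\MM$ and $a$. In particular we require $c2^{n_0-1}\ge\Lambda_sa^{\sigma/(\sigma-t)}$.

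\emph{Case 1: $n\ge n_0$ and $\lambda>c2^{n-1}$.} Take $\nu=\lambda/\Lambda_s$ and $L\in(\nu/2,\nu]$. Then $\nu^{\sigma-t}\ge a^\sigma$, so that $\nu\ge a$. By \eqref{young}, Sublemma~\ref{along}, and \eqref{low},
\[
|\Delta_n\MM S_L\varphi|_\lambda\le CA\|S_L\varphi\|_\FF\le CA\nu^{\sigma-t}.
\]
So both terms in \eqref{split} are at most $CA(2^n/\lambda)^t\Lambda_s^{t-\sigma}\le CA\beta$.

\emph{Case 2: $n\ge n_0$ and $\lambda\le c2^{n-1}$.} Take $\nu=\lambda$, and let $L$ be the largest dyadic number not exceeding $c\Lambda_u2^n$. The first term in \eqref{split} is at most $CA\Lambda_u^{-t}$. By Sublemma~\ref{across} and \eqref{low}, the second is at most
\[
C_\MM\,2^{n(t-q)}\,a^{-\sigma}(L^{\sigma-t}+a^\sigma)\le C_\MM\,2^{n(\sigma-q)}.
\]
Since $\sigma<q$, this is at most $A\beta$ if $n_0$ is large.

\emph{Case 3: $n<n_0$.} Take $\nu=\lambda$ and a fixed $L$ with $(2^{n_0}/L)^t\le\beta$. This is the $L$ of the statement. The first term in \eqref{split} is at most $CA\beta$. The second is at most
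\[
C2^{n_0t}\|\MM S_L\varphi\|_{\FF'}\le C_{\MM,a}\sup_{F(\supp f)}|S_L\varphi| .\qedhere
\]
\end{proof}

Both sublemmas use the following change of variables. Fix $\Gamma\in\FF'$. The map $\pi\circ F\circ\iota_\Gamma$ is injective on $\iota_\Gamma^{-1}(O)$, because $F(\Gamma\cap O)$ lies in the graph $\Gamma^*$. By \eqref{H2}, it is a diffeomorphism onto an open set $Y\subset\R^{d_s}$. Its inverse $\Psi=\pi\circ F^{-1}\circ\iota_{\Gamma^*}|_Y$ satisfies $\|D\Psi\|\le C/\Lambda_s\le C$. In particular,
\begin{equation}\label{cv}
\int_{\iota_\Gamma^{-1}(O)}|u(F(\iota_\Gamma(x)))|\D x\le C\|u\|_\FF,\qquad\text{and so}\qquad\|\MM u\|_{\FF'}\le C_\MM\|u\|_\FF .
\end{equation}

\begin{proof}[Proof of Sublemma~\ref{along}]
Let $\|h\|_{L_\infty(\R^{d_s})}\le1$. Then
\[
\int h\cdot P_\lambda(\MM u)_\Gamma=\int h^*\,u_{\Gamma^*},\qquad h^*=b\cdot(P_\lambda h)\circ\Psi,\quad b=(f_\Gamma\circ\Psi)\,|\det D\Psi| ,
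\]
where $h^*$ is compactly supported in $Y$ and is extended by zero. By \eqref{H1}, $|b|\le CA$. We claim that, if $a_0$ is large,
\begin{equation}\label{test}
\|h^*(\cdot/\nu)\|_{C^q}\le CA .
\end{equation}

The set $Y=\iota_{\Gamma^*}^{-1}(F(\Gamma\cap O))$ is open and closed in $\iota_{\Gamma^*}^{-1}(F(O))$, and $\supp f$ is compact. So there is a radius, independent of $\Gamma$, such that balls of this radius centred in $\supp b$ lie in $Y$. On these balls, $b$ and $D\Psi$ have $C^q$ norm at most $C_\MM$. Now
\[
h^*(y/\nu)=b(y/\nu)\,H(\lambda\Psi(y/\nu)),
\]
where $H=P_1(h(\cdot/\lambda))$ has $C^{[q]+1}$ norm at most $C$. For large $\nu$, consider a unit ball centred in the support of $b(\cdot/\nu)$. On this ball, $b(\cdot/\nu)$ and the derivative $(\lambda/\nu)D\Psi(\cdot/\nu)$ of the inner map have $C^q$ norms at most
\[
CA+C_\MM\nu^{-\min\{1,q\}}\qquad\text{and}\qquad C+C_\MM\nu^{-\min\{1,q\}},
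\]
respectively. Here we used $\lambda/\nu\le\Lambda_s$. For large $a_0$ the terms containing $C_\MM$ are absorbed, and the chain rule gives \eqref{test}.

Write $h^*=\sum_{j\ge0}h_j$, with $h_0=P_{\nu/2}h^*$ and $h_j=(P_{2^{j-1}\nu}-P_{2^{j-2}\nu})h^*$ for $j\ge1$. Then $h_j=P_{2^j\nu}h_j$. Also $\|h_j\|_{L_\infty}\le CA2^{-jq}$, by \eqref{test} and the usual Paley--Littlewood bound for H\"older functions (recalled in Appendix~\ref{app}). Hence
\[
\Bigl|\int h^*u_{\Gamma^*}\Bigr|\le CA\sum_{j\ge0}2^{-jq}|u|_{2^j\nu}\le CA\sum_{j\ge0}2^{j(\sigma-q)}[u]_\nu\le CA[u]_\nu .
\]
Take the supremum over $h$ and $\Gamma$.
\end{proof}

\begin{proof}[Proof of Sublemma~\ref{across}]
Fix $\Gamma\in\FF'$, and write $\iota=\iota_\Gamma$ and $\epsilon=2^{-n}$. Since $P_\lambda=P_\lambda P_{c2^n}$, it is enough to bound the $L_1$ norm of $J=P_{c2^n}(\Delta_n\MM u)_\Gamma$. We have
\[
J(x)=\int k(v)\,(\MM u)\bigl(\iota(x-\epsilon v_1)-\epsilon v_2\bigr)\D v,\qquad v=(v_1,v_2)\in\R^{d_s}\times\R^d,
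\]
where $k$ is the Schwartz function with $\hat k(\eta,\zeta)=\chi(\|\eta\|/c)\bigl(\chi(\|\zeta\|)-\chi(2\|\zeta\|)\bigr)$. In particular,
\begin{equation}\label{suppk}
\supp\hat k\subset\{\|\eta\|\le2c,\ \|\zeta\|\ge1/2\}.
\end{equation}

Let $K\subset O$ be a compact neighbourhood of $\supp f$. If $\iota(x)\notin K$, the integrand vanishes unless $\epsilon\|v\|\ge1/C_\MM$. By \eqref{cv} and the decay of $k$, these $x$ contribute at most $C_\MM\epsilon^q\|u\|_\FF$ to $\|J\|_{L_1}$.

Now fix $x$ with $z=\iota(x)\in K$. Multiplying $F$ by a cutoff equal to $1$ near $K$, we regard it as a compactly supported $C^r$ map on $\R^d$. This does not change $\MM$. For $\tau\in[0,1]$, set
\begin{gather*}
z_v(\tau)=\iota(x-\tau v_1)-\tau v_2,\qquad B_v(\tau)=\int_0^1(F\circ z_v)'(\theta\tau)\D\theta,\\
U(w)=u(F(z)+\epsilon w),\qquad I(\tau)=\int k(v)\,f(z_v(\tau))\,U(B_v(\tau))\D v .
\end{gather*}
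Since $F(z_v(\tau))=F(z)+\tau B_v(\tau)$, we have $J(x)=I(\epsilon)$. We apply Taylor's formula to $I$ at $\tau=0$, keeping $U$ fixed.

\emph{The function $I$ is $C^q$.} The transform $\hat U$ is supported in $\{\|\xi\|\le2c\Lambda_u\}$. So $U=k_0*U$ for a Schwartz function $k_0$ depending only on $c\Lambda_u$. Using $1+\|w'\|\le(1+\|w\|)(1+\|w-w'\|)$, we deduce that for $|\alpha|\le[q]+1$
\[
|\partial^\alpha U(w)|\le C_\MM(1+\|w\|)^{d+1}\,U^*,\qquad U^*=\int\frac{|U(w')|}{(1+\|w'\|)^{d+1}}\D w' .
\]
The functions $f\circ z_v$ and $B_v$ are $C^q$ on $[0,1]$, with norms bounded by a polynomial in $\|v\|$, uniformly in $x$ and $\Gamma$. Since $k$ decays rapidly, $\|I\|_{C^q([0,1])}\le C_\MM U^*$.

\emph{Its Taylor polynomial vanishes.} The derivatives at $\tau=0$ of $f\circ z_v$ and $B_v$, up to order $[q]$, are polynomials in $v$. Also $B_v(0)=-DF_z(D\iota\,v_1+v_2)$. So each $I^{(j)}(0)$ with $0\le j\le[q]$ is a finite sum of terms of the form
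\[
\int p(v)k(v)\,\partial^\alpha U(B_v(0))\D v=\frac1{(2\pi)^d}\int(i\xi)^\alpha\,\hat U(\xi)\;\widehat{pk}(D\iota^{tr}\zeta,\zeta)\D\xi ,
\]
where $p$ is a polynomial and $\zeta=DF_z^{tr}\xi$. If $\hat U(\xi)\ne0$ and $\|D\iota^{tr}\zeta\|\le2c$, then \eqref{H3} gives $\|\zeta\|\le4cC_0<1/2$. Since $\supp\widehat{pk}\subset\supp\hat k$, the integrand vanishes identically, by \eqref{suppk}.

Taylor's formula now gives
\[
|J(x)|=|I(\epsilon)|\le C_\MM\,\epsilon^q\int\frac{|u(F(\iota(x))+\epsilon w)|}{(1+\|w\|)^{d+1}}\D w .
\]
Integrate over $x\in\iota^{-1}(K)$, and apply \eqref{cv} to the translates $u(\cdot+\epsilon w)$. The result is at most $C_\MM\epsilon^q\|u\|_\FF$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{cut}}\label{app}

\emph{Equivalence.} Each $\Delta^{(d_s)}_\ell$ with $\ell\ge1$ equals $P_{2^\ell}-P_{2^{\ell-1}}$, and $P_{2^\ell}=\sum_{j\le\ell}\Delta^{(d_s)}_j$. If $\lambda'\ge2\lambda$, then $P_\lambda=P_\lambda P_{\lambda'}$, so that $|u|_\lambda\le C|u|_{\lambda'}$. Since $\sigma>0$, these facts show that $\sup_{\Gamma,\ell}2^{-\ell\sigma}\|\Delta^{(d_s)}_\ell u_\Gamma\|_{L_1}$ and $\sup_{\lambda\ge a}\lambda^{-\sigma}|u|_\lambda$ are equivalent, with constants depending on $a$. Apply this to $u=\Delta_n\varphi$.

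\emph{H\"older functions.} For $n\ge1$, all moments of the kernel $k_n$ of $\Delta_n$ vanish. Hence $\Delta_n\varphi=\int k_n(y)\,e_y\D y$, where
\[
e_y(z)=\varphi(z-y)-\sum_{|\alpha|<q}\partial^\alpha\varphi(z)(-y)^\alpha/\alpha!\,.
\]
The function $e_y$ is bounded by $C\|y\|^q\|\varphi\|_{C^q}$ and is supported in $K\cup(K+y)$. So
\[
\|\Delta_n\varphi\|_{L_\infty}\le C2^{-nq}\|\varphi\|_{C^q},\qquad\|\Delta_n\varphi\|_\FF\le C_K2^{-nq}\|\varphi\|_{C^q}.
\]
The same bounds hold for $n=0$, by \eqref{young}. Since $t<q$, we get $\|\varphi\|_a\le C_K\|\varphi\|_{C^q}$. Moreover, $\sum_n\Delta_n\varphi$ converges to $\varphi$ uniformly and for $\|\cdot\|_\FF$.

\emph{Proof of \eqref{high}.} For $\nu\ge a$, the definitions give $[\Delta_n\varphi]_\nu\le\nu^\sigma2^{-nt}\|\varphi\|_a$. Sum over $2^n>L$.

\emph{Proof of \eqref{low}.} Let $u=\Delta_n\varphi$. It is a Schwartz function, so $\|u\|_\FF<\infty$. Since $u=S_{2^{n+1}}u$, the bound \eqref{young} gives $\|\nabla u\|_\FF\le C2^n\|u\|_\FF$. Therefore
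\[
\|u_\Gamma-P_\lambda u_\Gamma\|_{L_1}\le C\lambda^{-1}\|\nabla(u_\Gamma)\|_{L_1}\le C2^n\lambda^{-1}\|u\|_\FF .
\]
With the last constant $C$, take $\lambda=\max\{2C2^n,a\}$. Then
\[
\|\Delta_n\varphi\|_\FF\le2|\Delta_n\varphi|_\lambda\le C2^{-nt}(2^{n\sigma}+a^\sigma)\|\varphi\|_a .
\]
Sum over $2^n\le L$, using $0<t<\sigma$.

\emph{Proof of \eqref{C1}.} Any unit ball $B\subset\R^d$ is covered by the translates $\Gamma+(0,y)$, $\|y\|\le C$, of a leaf through its centre. By Fubini's theorem, $\int_B|u|\le C\|u\|_\FF$. So convolution with a Schwartz function is bounded from $\|\cdot\|_\FF$ to $C^1(\R^d)$. Apply this to $S_L\varphi=S_{2L}S_L\varphi$, and use \eqref{low}.\qed

\end{document}
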